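\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{\hfill{\small$\Box$}\medskip}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{H\"older stability for the fault inverse problem\\ with unknown slip, and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider the recovery of a fault buried in a homogeneous elastic half space from the displacement of a bounded part of the traction free surface. The fault is planar, or belongs to an analytic family of curved surfaces with finitely many parameters. If the slip lies in a finite dimensional space, we prove Lipschitz stability. If the slip is unknown and is only subject to an a priori bound in $H^1$, we prove that the geometry depends on the data in a H\"older continuous way. Neither result requires any assumption on the direction or the structure of the slip. For planar faults we then show that H\"older cannot be replaced by Lipschitz. In particular, a Lipschitz estimate for unknown slips stated by Triki and Volkov does not hold. For data on a disc of radius $r$, the best H\"older exponent has the exact order $1/\log(1/r)$ as $r\to0$, and it tends to $1$ as $r\to\infty$.
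\end{abstract}

\section{Introduction}

Slip on a buried fault deforms the ground, and the deformation can be recorded by GPS stations and satellites. The usual model is a dislocation in a linear elastic half space \cite{Okada}. In the inverse problem both the fault and the slip are unknown. Volkov, Voisin and Ionescu \cite{VVI} proved that, for planar faults, the displacement of an open part $V$ of the surface determines both. Uniqueness has since been extended to heterogeneous media and to more general surfaces \cite{ABMH,ABM}. Recovering the slip is severely ill posed, since the data are analytic. One would like to know how accurately the geometry can be found in spite of this.

For straight cracks probed by prescribed boundary loads, Lipschitz estimates are known in conductivity \cite{ABV} and in elasticity \cite{BFV}. For faults, the first stability results are due to Triki and Volkov \cite{TV}. Write $A_mh$ for the displacement on $V$ produced by the slip $h$ on the plane with parameter $m$. They proved Lipschitz stability in $m$ at fixed $h$, provided that horizontal planes are excluded, or $h$ is one directional, or $h$ is in $H^2_0$. For unknown slips, Theorem 4.1 of \cite{TV} states that if $h_0\ne0$ is one directional or is a gradient, then
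\begin{equation}\label{claim}
\inf_{h\in H^1_0}\|A_mh-A_{m_0}h_0\|_{L^2(V)}\ge C|m-m_0|.
\end{equation}
Volkov and Jiang \cite{VJ} stated analogous estimates for the Laplace equation. Volkov \cite{V} developed an abstract Lipschitz theory based on a spectral truncation of $A_m$. For faults, its main hypothesis had been checked only for the two kinds of slips just mentioned. More recently, C\^arstea \cite{C} showed that uniqueness implies H\"older stability in analytic inverse problems with finitely many unknowns, a setting that does not include an infinite dimensional set of slips.

We prove that for arbitrary tangential slips obeying an a priori bound,
\begin{equation}\label{intro}
|m-m'|\le C\|A_mh-A_{m'}h'\|_{L^2(V)}^{\theta},
\end{equation}
where $\theta$ does not depend on the slips or on the bound. This holds for planes and for analytic families of curved faults. We also prove that (\ref{intro}) is the right form of the estimate. For bounded $V$, the range of $A_m$ is dense for every plane, so the left hand side of (\ref{claim}) is always zero. The argument for (\ref{claim}) in \cite{TV} breaks down where an element of the closure of the range of $A_{m_0}$ is taken to be in the range itself. An a priori bound on $h$ does not restore Lipschitz stability. We are not aware of another stability estimate for this problem that allows an infinite dimensional set of slips.

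The paper proceeds as follows. Section \ref{model} describes the model and proves uniqueness for our class of faults. In section \ref{first} we remove all the hypotheses from the fixed slip theorem of \cite{TV}. The main tool is a family of elastic fields which are traction free on a given fault, and which therefore do not see the slip on it. Testing against adjoint fields is the reciprocity gap idea of Andrieux, Ben Abda and Bui \cite{ABB}. Section \ref{second} contains the proof of (\ref{intro}): finitely many of these fields detect every small motion of the fault, and the corresponding gaps depend on the data in a H\"older way. In section \ref{optimal} we prove optimality for planar faults, by a reflection argument for the adjoint problem. The calculation behind that argument is given in the Appendix.

\section{Mathematical model and uniqueness result}\label{model}

\subsection{Forward problem}

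Let $\RR^{3-}=\{x_3<0\}$ and $\Sigma=\{x_3=0\}$, and write $x=(x',x_3)$. The Lam\'e constants $\lambda,\mu$ are positive. We denote by $\epsilon(u)$ the symmetric gradient of $u$, and we set
\[
\sigma(u)=\lambda(\di u)I+2\mu\epsilon(u),\qquad Lu=\di\sigma(u).
\]
A solution of $Lu=0$ is called a Lam\'e solution. Given a Lipschitz surface $\Gamma$ strictly included in $\RR^{3-}$, with normal $n$, and a tangential field $g$ in $H^1_0(\Gamma)$, the forward problem is
\begin{equation}\label{forward}
\begin{gathered}
Lu=0\ \text{ in }\RR^{3-}\setminus\Gamma,\qquad \sigma(u)e_3=0\ \text{ on }\Sigma,\\
[\sigma(u)n]=0\ \text{ and }\ [u]=g\ \text{ across }\Gamma.
\end{gathered}
\end{equation}
It has a unique decaying solution of finite energy \cite{VVI}.

Let $N(y,x)$ be Mindlin's Green tensor \cite{Mindlin}. Its column $N_j(\cdot,x)$ is the displacement of the traction free half space under the force $e_j$ applied at $x$. It satisfies $N(y,x)=N(x,y)^T$, is homogeneous of degree $-1$, and is smooth up to the boundary for $x\neq y$. For $x\in\Sigma$ we have $N(y,x)=N(y-x,0)$. The tensor $N(z,0)$ is the Boussinesq--Cerruti solution, which is real analytic near every point $z\ne0$ with $z_3\le0$.

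We use Holmgren's uniqueness theorem and the linear Cauchy--Kovalevskaya theorem \cite[Chapter 3]{John}. The latter is needed in the following form. For a linear analytic system and a non-characteristic analytic surface, Cauchy data that are holomorphic on a given complex neighborhood produce a solution on a neighborhood independent of the data, and this solution is bounded by a constant times the supremum of the data. For $L$, every real surface is non-characteristic, and the displacement and the traction form a set of Cauchy data.

\subsection{Fault inverse problem}

Let $R\subset\RR^2$ be a closed rectangle and $B\subset\RR^p$ a compact set. Let $\varphi_m(y)$ be real analytic in $(m,y)$ near $B\times R$ and negative on $B\times R$. We assume that the parametrization is not redundant:
\begin{equation}\label{param}
\varphi_m\not\equiv\varphi_{m'}\ \text{ if } m\ne m',\qquad \p_q\varphi_m:=q\cdot\nabla_m\varphi_m\not\equiv0\ \text{ if } q\neq 0,
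\end{equation}
for $m,m'\in B$ and $q\in\RR^p$. The \emph{planar case}, which is the setting of \cite{TV}, is $p=3$ and $\varphi_m(y)=m_1y_1+m_2y_2+m_3$. Set
\[
X_m(y)=(y,\varphi_m(y)),\qquad \Gamma_m=X_m(R),\qquad \nu_m=(-\nabla\varphi_m,1).
\]
To $h$ in $\cH=H^1_0(R)^2$ we associate the tangential slip $h_m=(h_1,h_2,h\cdot\nabla\varphi_m)$ and the distribution $F_mh$ defined by
\[
\la F_mh,v\ra=\int_R h_m\cdot\sigma(v)(X_m)\,\nu_m\,dy .
\]
The solution $u=u_{m,h}$ of (\ref{forward}) with slip $h_m$ on $\Gamma_m$ satisfies
\begin{equation}\label{rep}
-Lu=F_mh\ \text{ in }\mathcal D'(\RR^{3-}),\qquad u_j(x)=\la F_mh,N_j(\cdot,x)\ra .
\end{equation}
Throughout, $V$ is a non-empty bounded open subset of $\Sigma$, and $A_mh=u_{m,h}|_V$. By (\ref{rep}), $A_m$ is compact from $L^2(R)^2$ to $L^2(V)^3$ and is smooth in $m$.

For $w\in H^1(R)^3$, the tangential strain $E_m(w)$ is the symmetric $3\times3$ matrix such that $E_m(w)\nu_m=0$ and
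\[
\p_iX_m\cdot E_m(w)\p_jX_m=\tfrac12(\p_iX_m\cdot\p_jw+\p_jX_m\cdot\p_iw),\qquad i,j=1,2 .
\]
If $w=v\circ X_m$, then $E_m(w)=P\epsilon(v)P$, where $P$ is the orthogonal projection on the tangent plane.

\begin{lem}\label{rigid}
If $h\in\cH$ and $E_m(h_m)=0$ almost everywhere, then $h=0$.
\end{lem}
\pf The functions $k_i=h_m\cdot\p_iX_m$, $i=1,2$, are in $H^1_0(R)$, and $|h_m|\le C|k|$. The hypothesis gives $\p_ik_i=h_m\cdot\p_i^2X_m$ for each $i$, so $|\p_ik_i|\le C|k|$. With $\omega=e^{t(y_1+y_2)}$, integration by parts gives $t\int\omega^2k_i^2=-\int\omega^2k_i\p_ik_i$. Hence $t\|\omega k_i\|_{L^2}\le C\|\omega k\|_{L^2}$, and a large $t$ forces $k=0$.
\finproof

The next theorem is a variant of the results in \cite{VVI,ABM,VJ}. As in \cite{ABM,VJ}, the region enclosed by the two faults is handled by an energy argument.

\begin{thm}\label{uniq}
Let $m,m'\in B$ and $h,h'\in\cH$. If $A_mh=A_{m'}h'$ and $h\ne0$, then $m=m'$ and $h=h'$.
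\end{thm}
\pf Let $w=u_{m,h}-u_{m',h'}$. Let $K$ be the compact set of points lying on a vertical segment that joins $\Gamma_m$ to $\Gamma_{m'}$. The set $\RR^{3-}\setminus K$ is connected, so $w$ vanishes there by Holmgren's theorem and analyticity. If $m=m'$, taking the jump gives $h=h'$.

Suppose that $m\neq m'$. Then $f=\varphi_m-\varphi_{m'}$ vanishes only on a null set. Let
\[
\Omega=\{x:\ x'\in R,\ \varphi_{m'}<x_3<\varphi_m\},\qquad \Omega_\delta=\Omega\cap\{f<\delta\}.
\]
The stress $\sigma(w)$, taken pointwise off the faults, is square integrable, divergence free in $\RR^{3-}$, and supported in $K$. Extend $u_{m,h}$ from below $\Gamma_m$ and $u_{m',h'}$ from above $\Gamma_{m'}$. This shows that $w|_\Omega$ is the restriction of a compactly supported $\tilde w\in H^1(\RR^{3-})^3$. Testing $\di\sigma(w)=0$ against $\min(1,f^+/\delta)\tilde w$, we get
\begin{equation}\label{lens}
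\int_\Omega\min(1,f/\delta)\,\sigma(w):\epsilon(w)\le\frac1\delta\|\sigma(w)\|_{L^2(\Omega_\delta)}\,\big\||\nabla f|\,w\big\|_{L^2(\Omega_\delta)}.
\end{equation}
The trace of $w|_\Omega$ on $\Gamma_m$ is $-h_m$, and $\Omega_\delta$ has thickness at most $\delta$. Therefore
\[
\int_{\Omega_\delta}|\nabla f|^2|w|^2\le2\delta\int_{\{0<f<\delta\}}|\nabla f|^2|h_m|^2dy+C\delta^2\int_\Omega|\nabla w|^2 .
\]
The first integral on the right equals $-\int_R\min(f^+,\delta)\di(|h_m|^2\nabla f)$, which is $O(\delta)$. Thus the right hand side of (\ref{lens}) tends to zero with $\delta$, and $\epsilon(w)=0$ in $\Omega$. So $w$ is locally a rigid motion in $\Omega$, and $E_m(h_m)=0$ on $\{f>0\}$. The same argument applies on $\{f<0\}$. Lemma \ref{rigid} now gives $h=0$, a contradiction.
\finproof

\section{Lipschitz stability for slips in a finite dimensional space}\label{first}

\subsection{Preliminary results}

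\begin{lem}\label{test}
Let $m_*\in B$ and
$\cO_\delta=\{x:\operatorname{dist}(x',R)<\delta,\ |x_3-\varphi_{m_*}(x')|<\delta\}$.
There are $\delta>0$ and an open ball $W$ centered at $m_*$ with the following properties. The closure of $\cO_\delta$ lies in $\RR^{3-}$, and $\Gamma_m\subset\cO_{\delta/3}$ for $m\in W$. For each polynomial $a:\RR^2\to\RR^3$ and each $m\in W$, there is a Lam\'e solution $v=v_{m,a}$ in $\cO_\delta$ such that
\[
v\circ X_m=a,\qquad \sigma(v)\nu_m=0\ \text{ on }\Gamma_m .
\]
Each derivative of $v_{m,a}$ is bounded on $\cO_\delta$, uniformly for $m\in W$. In the planar case $v_{m,a}$ is a polynomial of degree at most $\deg a$.
\end{lem}
\pf Flatten the surface by setting $x_3=\varphi_m(y)+s$, and treat $m$ as additional variables. The data are entire, so the Cauchy--Kovalevskaya theorem gives a solution in a neighborhood of $\{m_*\}\times R\times\{0\}$ that does not depend on $a$. In the planar case the system is homogeneous with constant coefficients. The Taylor series of $v$ at a point of the plane therefore has no term of degree larger than $\deg a$.
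\finproof

Note that
\begin{equation}\label{blind}
\la F_mh,v_{m,a}\ra=0\qquad\text{for all }h\in\cH .
\end{equation}
We now compute how this quantity changes when the fault moves. Set
\[
Q_m(w,w')=2\mu E_m(w):E_m(w')+\frac{2\lambda\mu}{\lambda+2\mu}\tr E_m(w)\tr E_m(w').
\]

\begin{lem}\label{deriv}
For $q\in\RR^p$ and $h\in\cH$, we have
$\la \p_qF_mh,v_{m,a}\ra=\int_R(\p_q\varphi_m)\,Q_m(a,h_m)\,dy$.
\end{lem}
\pf Write $f=\p_q\varphi_m$ and $\sigma=\sigma(v_{m,a})$, and keep this stress field fixed while differentiating. Since $\sigma\nu_m=0$ on $\Gamma_m$, the derivative of $h_m$ does not contribute. The derivative of $\sigma(X_m)\nu_m$ is $f(\p_3\sigma)\nu_m-\sum_{i=1}^2(\p_if)\sigma e_i$. From $\di\sigma=0$ we get
\[
\sum_{i=1}^2\p_{y_i}\big(\sigma(X_m)e_i\big)=-(\p_3\sigma)\nu_m .
\]
The derivative is therefore $-\sum_i\p_{y_i}(f\sigma(X_m)e_i)$, and integration by parts gives
\[
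\la \p_qF_mh,v_{m,a}\ra=\int_Rf\sum_{i=1}^2\p_ih_m\cdot\sigma e_i\,dy .
\]
On $\Gamma_m$ we can write $\sigma=\sum s^{ij}\p_iX_m\otimes\p_jX_m$ with $s$ symmetric. Then $\sigma e_i=\sum_js^{ji}\p_jX_m$, so the sum in the integral is $\sigma:E_m(h_m)$. Finally, the vanishing of the normal stress gives $\di v_{m,a}=\frac{2\mu}{\lambda+2\mu}\tr E_m(a)$, whence
\[
\sigma=P\sigma P=2\mu E_m(a)+\frac{2\lambda\mu}{\lambda+2\mu}\tr E_m(a)\,P .
\]
The formula follows.
\finproof

The cutoff in the next proof was used for the equation $\di(f\nabla h)=0$ in \cite{VJ}.

\begin{lem}\label{nondeg}
Let $m\in B$, $q\ne0$, and let $h\in\cH$ be non-zero. There is a polynomial $a$ such that $\int_R(\p_q\varphi_m)Q_m(a,h_m)\ne0$.
\end{lem}
\pf By (\ref{param}), the analytic function $f=\p_q\varphi_m$ vanishes only on a null set. If the integral is zero for all polynomials, it is zero for all $a\in H^1(R)^3$ by density. Take $a=\chi_\delta h_m$ with $\chi_\delta=\max(-1,\min(1,f/\delta))$. Since $|f\nabla\chi_\delta|\le|\nabla f|\,1_{\{|f|<\delta\}}$, we obtain
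\[
\int_Rf\chi_\delta\,Q_m(h_m,h_m)\le C\int_{\{|f|<\delta\}}|h_m|\,|E_m(h_m)| .
\]
Letting $\delta\to0$ gives $\int_R|f|Q_m(h_m,h_m)=0$. Hence $E_m(h_m)=0$, which contradicts Lemma \ref{rigid}.
\finproof

\subsection{Lipschitz stability theorem}

\begin{thm}\label{lip}
(i). If $m\in B$, $q\ne0$, $h,g\in\cH$ and $\p_qA_mh=A_mg$, then $h=g=0$.\\
(ii). For every finite dimensional subspace $\mathcal E$ of $\cH$ there is a constant $C$ such that
\[
|m-m'|\,\|h\|_{H^1}+\|h-h'\|_{H^1}\le C\|A_mh-A_{m'}h'\|_{L^2(V)}
\]
for all $m,m'\in B$ and all $h,h'\in\mathcal E$.
\end{thm}

Taking $h=h'$ gives Theorem 3.1 of \cite{TV} without any of its three alternative hypotheses. Part (i) is hypothesis $(U_2)$ of \cite{V}, now verified for all tangential slips.

\medskip
\pf (i). Let $F=\p_qF_mh-F_mg$ and $w=\p_qu_{m,h}-u_{m,g}$. Then $-Lw=F$, and $w$ has zero displacement and traction on $V$. Hence $w$ is supported in $\Gamma_m$. If $\chi\in C_c^\infty(\cO_\delta)$ equals $1$ near $\Gamma_m$, then
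\[
\la F,v_{m,a}\ra=-\la w,L(\chi v_{m,a})\ra=0 .
\]
By (\ref{blind}) and Lemmas \ref{deriv} and \ref{nondeg}, $h=0$. Then $g=0$ by Theorem \ref{uniq}.

(ii). Suppose that the estimate fails. There are sequences $m_k,m_k',h_k,h_k'$ such that $\max(\|h_k\|_{H^1},\|h_k'\|_{H^1})=1$, the left hand side $d_k$ is positive, and $\|A_{m_k}h_k-A_{m_k'}h_k'\|=o(d_k)$. We may assume that the four sequences converge. By Theorem \ref{uniq}, $m_k$ and $m_k'$ have the same limit $m$, and $h_k$ and $h_k'$ have the same limit $h$, of norm one. We may also assume that $(m_k-m_k')/d_k\to q$ and $(h_k-h_k')/d_k\to g$. Then $|q|+\|g\|_{H^1}=1$ and $\p_qA_mh+A_mg=0$. Part (i) forces $q=0$, and then $g=0$ by Theorem \ref{uniq}. This is a contradiction.
\finproof

\section{H\"older stability for unknown slips}\label{second}

\subsection{Preliminary results}

We need a standard interpolation inequality, with an explicit exponent. Let $\mathbb D_s$ be the polydisc of radius $s$ centered at the origin of $\CC^d$.

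\begin{lem}\label{interp}
There is $C_0=C_0(d)\geq2$ such that, if $0<r\le s<\rho/C_0$ and $g$ is holomorphic and bounded by $1$ in $\mathbb D_\rho$, then
\[
\sup_{\mathbb D_s}|g|\le C(d,r,s,\rho)\,\|g\|_{L^2((-r,r)^d)}^{\theta},\qquad \theta=\frac{\log(\rho/(C_0s))}{\log(\rho/r)} .
\]
\end{lem}
\pf Let $\eta$ be the $L^2$ norm on the right. We may assume that $0<\eta\le1$. The Taylor polynomial $g_k$ of degree $k$ differs from $g$ by at most $(t/\rho)^k$ on $\mathbb D_t$, for $t\le\rho/2$. Expanding in Legendre polynomials gives $\sup_{\mathbb D_s}|g_k|\le C(C_0s/r)^k\|g_k\|_{L^2((-r,r)^d)}$. Hence
\[
\sup_{\mathbb D_s}|g|\le C(C_0s/\rho)^k\big(1+(\rho/r)^k\eta\big).
\]
Choose the largest $k$ with $(\rho/r)^k\eta\le1$.
\finproof

Let $K\subset\RR^d$ be compact and connected, and let $b\subset K$ be a ball. Applying the lemma along a chain of cubes, we find $C$ and $\kappa>0$ such that
\begin{equation}\label{chain}
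\sup_K|g|\le C\|g\|_{L^2(b)}^\kappa
\end{equation}
for all $g$ that are holomorphic and bounded by $1$ in a given complex neighborhood of $K$. This applies to harmonic functions and Lam\'e solutions bounded in a given real neighborhood of $K$, since they extend to a fixed complex neighborhood with comparable bounds.

We write $D(x_0,r)$ for the open disc of $\Sigma$ with center $x_0$ and radius $r$.

\begin{lem}\label{gap}
Let $W$ be as in Lemma \ref{test}, and assume that $V\supset D(x_0,r)$. For every polynomial $a$ there is a constant $C$ such that
\[
|\la F_mh-F_{m'}h',v_{m',a}\ra|\le C\|A_mh-A_{m'}h'\|_{L^2(V)}^\theta
\]
whenever $m,m'\in W\cap B$ and $\|h\|_{L^1}+\|h'\|_{L^1}\le1$. Here $\theta=c/\log(2+1/r)$, where $c>0$ does not depend on $r$ or $a$. In the planar case one may take any $\theta<1$, provided $r$ exceeds a threshold that depends on $\theta$ but not on $a$.
\end{lem}
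\pf Place the origin at $x_0$. Set $F=F_mh-F_{m'}h'$, $w=u_{m,h}-u_{m',h'}$, $U=w|_\Sigma$, $\eps=\|U\|_{L^2(V)}$ and $v=v_{m',a}$. By (\ref{rep}), $\eps$ is bounded, and $U$ is holomorphic and uniformly bounded in a fixed polydisc $\mathbb D_\rho$. Apply Lemma \ref{interp} with $s=\rho/(2C_0)$, and with $\min(r/2,s)$ in place of $r$. We get $|U|\le C\eps^{\theta_1}$ on $\mathbb D_s$, where $\theta_1=c_1/\log(2+1/r)$.

The traction of $w$ on $\Sigma$ is zero. By the Cauchy--Kovalevskaya and Holmgren theorems, $|w|\le C\eps^{\theta_1}$ in a half ball centered at the origin whose radius does not depend on $r$. Choose a compact connected set $K\subset\RR^{3-}\setminus\cO_{\delta/2}$ that contains $\overline{\cO_\delta}\setminus\cO_{\delta/2}$ and a ball inside this half ball. The field $w$ is a uniformly bounded Lam\'e solution near $K$, so (\ref{chain}) gives $|w|\le C\eps^{\kappa\theta_1}$ on $K$. If $\chi\in C_c^\infty(\cO_\delta)$ equals $1$ on $\cO_{\delta/2}$, then
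\[
\la F,v\ra=-\int_K w\cdot L(\chi v).
\]
This proves the first assertion.

Now consider the planar case with $r$ large. We first estimate $U$ on all of $\Sigma$. The stress of $N(\cdot,0)$ is homogeneous of degree $-2$ and is analytic near the unit circle $S^1$ of $\Sigma$. Hence
\[
G(z)(\omega)=z^{-2}U(\omega/z),\qquad \omega\in S^1,\ z>0,
\]
extends to a uniformly bounded holomorphic function of $z$ in a fixed disc $|z|<2\rho'$, with values in $L^2(S^1)^3$. Its $L^2$ norm over the interval $(1/r,2/r)$ is at most $C\eps$, where $C$ depends on $r$. Apply Lemma \ref{interp} to the scalar products of $G$ with unit vectors, with center $3/(2r)$ and radii $1/(2r)$, $2/r$ and $\rho'$. This bounds $\|G(z)\|$ for $0<z\le1/r$, and integration in polar coordinates gives
\begin{equation}\label{whole}
\eps':=\|U\|_{L^2(\Sigma)}\le C\eps^{\theta_2},\qquad\theta_2=\frac{\log(\rho'r/(2C_0))}{\log(2\rho'r)} .
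\end{equation}
Note that $\theta_2\to1$ as $r\to\infty$.

Next fix an integer $J$, and expand $N(y,x)$ about $y=0$ in (\ref{rep}). For $|x|\ge t_0$, with $t_0\geq1$ large and fixed, we obtain
\[
|w-w_J|+|x|\,|\nabla(w-w_J)|\le C|x|^{-J}.
\]
Here $w_J$ belongs to the finite dimensional space spanned by the rows of $\p_y^\gamma N(0,x)$, $|\gamma|\le J$. This space is invariant under dilations, and it consists of Lam\'e solutions that are traction free on $\Sigma\setminus\{0\}$. By Holmgren's theorem, the $L^2$ norm over $\Sigma\cap\{1<|x|<2\}$ is a norm on it. Equivalence of norms and scaling then give
\[
|w|+t|\nabla w|\le C(\eps'+t^{-J})\qquad\text{on the hemisphere } |x|=t\ge t_0 .
\]
The field $v$ is a polynomial of degree at most $k=\deg a$. Green's formula in the half ball of radius $t$ yields $|\la F,v\ra|\le Ct^{k+1}(\eps'+t^{-J})$. Taking $t=t_0+(\eps')^{-1/J}$, or letting $t\to\infty$ if $\eps'=0$, we get
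\[
|\la F,v\ra|\le C(\eps')^{1-(k+1)/J}.
\]
As $J$ is arbitrary, (\ref{whole}) shows that every $\theta<\theta_2$ is admissible.
\finproof

\subsection{H\"older stability theorem}

\begin{thm}\label{holder}
Assume that $V\supset D(x_0,r)$. There is $\theta\in(0,1)$ with the following property. For every $\Lambda>0$ there is a constant $C$ such that
\begin{equation}\label{main}
|m-m'|\le C\left(\frac{\|A_mh-A_{m'}h'\|_{L^2(V)}}{\|h\|_{L^2(R)}}\right)^{\theta}
\end{equation}
for all $m,m'\in B$ and all $h,h'\in\cH$ such that
\begin{equation}\label{apriori}
h\ne0,\qquad \max(\|h\|_{H^1},\|h'\|_{H^1})\le\Lambda\|h\|_{L^2}.
\end{equation}
Moreover:\\
(i). One can take $\theta=c/\log(2+1/r)$, where $c>0$ depends only on $\lambda,\mu,R,B,\varphi$ and $x_0$.\\
(ii). In the planar case, any prescribed $\theta<1$ can be taken if $r$ is large enough, independently of $\Lambda$.
\end{thm}
\pf By homogeneity we may assume that $h$ belongs to
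\[
\mathcal K=\{h\in\cH:\ \|h\|_{L^2}=1,\ \|h\|_{H^1}\le\Lambda\}.
\]
This set is weakly compact in $\cH$ by Rellich's theorem. Let $\eps=\|A_mh-A_{m'}h'\|_{L^2(V)}$. Cover $B$ by finitely many of the balls $W$ of Lemma \ref{test}, and let $\theta$ be the smallest of the exponents that Lemma \ref{gap} provides for them. It does not depend on $\Lambda$, and it satisfies (i) and (ii).

For a fixed polynomial $a$, the integral in Lemma \ref{nondeg} is continuous in $(m,q,h)$ on the compact set $B\times\{|q|=1\}\times\mathcal K$, where $\mathcal K$ has the weak topology. Hence there are finitely many polynomials $a_j$ and a constant $c_1>0$ such that, on this set,
\begin{equation}\label{finite}
\max_j\Big|\int_R(\p_q\varphi_m)\,Q_m(a_j,h_m)\,dy\Big|\ge c_1 .
\end{equation}

Suppose that $|m-m'|\le\delta_1$, where $\delta_1$ is so small that $m$ and $m'$ lie in a common ball $W$. The function $m\mapsto\la F_mh,v_{m',a_j}\ra$ vanishes at $m'$ by (\ref{blind}), and its second derivatives on $W$ are bounded by $C\|h\|_{L^1}$. Taylor's formula, Lemma \ref{deriv} and (\ref{finite}) give
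\[
\max_j|\la F_mh,v_{m',a_j}\ra|\ge c_1|m-m'|-C|m-m'|^2\ge\frac{c_1}2|m-m'|,
\]
after decreasing $\delta_1$. By (\ref{blind}) again, $\la F_{m'}h',v_{m',a_j}\ra=0$, whatever $h'$ is. Lemma \ref{gap} therefore yields
\[
\frac{c_1}2|m-m'|\le\max_j|\la F_mh-F_{m'}h',v_{m',a_j}\ra|\le C\eps^\theta .
\]

It remains to consider $|m-m'|\ge\delta_1$. The set of such $(m,m',h,h')$, with $h\in\mathcal K$ and $\|h'\|_{H^1}\le\Lambda$, is compact when the slips are given the weak topology. On this set $\eps$ is continuous, and it is positive by Theorem \ref{uniq}. So it is bounded below, and (\ref{main}) follows.
\finproof

The bound on $h$ in (\ref{apriori}) cannot be dropped, because $A_m$ is compact. The next section shows that the bound on $h'$ cannot be dropped either.

\section{Optimality of the H\"older estimate}\label{optimal}

In this section the faults are planar.

\subsection{Preliminary results}

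Fix $m\in B$, and let $\Pi$ be the plane containing $\Gamma_m$. Let $D\subset\Sigma$ be a closed disc containing $V$. After a horizontal translation and a rotation about the vertical axis, $D$ is centered at the origin and the unit normal to $\Pi$ is $n=(n_1,0,n_3)$, with $n_3>0$. Let $\ell$ be the affine function with gradient $n$ that vanishes on $\Pi$, and let $\ell_0(x')=\ell(x',0)$. A star denotes reflection across $\Pi$. Since $\Pi$ is neither vertical nor equal to $\Sigma$, we have $D\cap D^*\subset\Pi$, and $\RR^3\setminus(D\cup D^*)$ is connected.

For $\psi\in L^2(D)^3$, let $v_\psi(y)=\int_DN(y,x)\psi(x)\,dx$ be the displacement due to the surface load $\psi$. Let $T$ be the tangential part of $\sigma(v_\psi)n$ on $\Pi\cap\RR^{3-}$. By (\ref{rep}),
\begin{equation}\label{adjoint}
\int_Du_{m,h}\cdot\psi=\la F_mh,v_\psi\ra=\int_{\Gamma_m}h_m\cdot T\,dS .
\end{equation}
We write $A^*\psi$ for this linear functional of $h\in\cH$. Its norm is equivalent to $\|T\|_{H^{-1}(\Gamma_m)}$.

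For a distribution $\alpha$ on $\Sigma$ supported in $D$, set $S[\alpha](x)=\frac1{2\pi}\la\alpha,|x-\cdot|^{-1}\ra$. This function is harmonic off $D$, and $\Delta S[\alpha]=-2\alpha\otimes\delta(x_3)$. The \emph{densities} $\alpha,\beta$ of a function $S[\alpha]+\p_3S[\beta]$ are determined by its jump and the jump of its normal derivative across $\Sigma$. They vanish wherever the function extends harmonically. Set
\[
\psi_d=\p_1\psi_1+\p_2\psi_2,\qquad\psi_c=\p_1\psi_2-\p_2\psi_1,\qquad\Delta'=\p_1^2+\p_2^2,\qquad c_0=\frac{\lambda+2\mu}{\lambda+\mu},
\]
and
\begin{equation}\label{dens}
\begin{aligned}
\alpha_1&=n_1(\p_1\psi_c+c_0\p_2\psi_d),&\beta_1&=n_3\psi_c+c_0n_1\p_2\psi_3,\\
\alpha_2&=n_1\p_1\psi_3-n_3\psi_d-\Delta'(\ell_0\psi_3),\qquad&\beta_2&=n_1\psi_1+\ell_0\psi_d .
\end{aligned}
\end{equation}
Below, a \emph{combination of derivatives} has constant coefficients that do not depend on $\psi$.

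\begin{lem}\label{harm}
There are two functions $H_i=S[\tilde\alpha_i]+\p_3S[\tilde\beta_i]$, $i=1,2$, whose densities are combinations of derivatives of the distributions (\ref{dens}), such that:\\
(i). On $\Pi\cap\RR^{3-}$, each $H_i$ is a combination of tangential derivatives of $T$.\\
(ii). For some non-zero homogeneous polynomial $\mathcal P$, the distributions $\mathcal P(\p_1,\p_2)\alpha_j$ and $\mathcal P(\p_1,\p_2)\beta_j$ are combinations of derivatives of the $\tilde\alpha_i$ and $\tilde\beta_i$.
\end{lem}
\pf See the Appendix.
\medskip

We will use the following elimination twice, with two different meanings of the word ``negligible''.

\begin{lem}\label{elim}
Suppose that some distributions supported in $D$ are called negligible, and that:\\
(a). Combinations of derivatives of negligible distributions are negligible.\\
(b). If $\alpha$ is supported in $D$ and $\mathcal P(\p_1,\p_2)\alpha$ is negligible, for a non-zero homogeneous polynomial $\mathcal P$, then $\alpha$ is negligible.\\
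(c). If $\ell_0\psi_3$ is negligible, then $\psi_3$ is negligible.\\
If the $\tilde\alpha_i$ and $\tilde\beta_i$ are negligible, then so are $\psi_1,\psi_2,\psi_3$.
\end{lem}
\pf By Lemma \ref{harm}(ii), the distributions (\ref{dens}) are negligible. Let $\zeta=n_3\psi_d-n_1\p_1\psi_3$. If $n_1\ne0$, we use
\[
n_3\alpha_1-n_1\p_1\beta_1=c_0n_1\p_2\zeta .
\]
If $n_1=0$, then $\beta_2=\ell_0\zeta$ and $\ell_0$ is a non-zero constant. In both cases $\zeta$ is negligible. Since $\Delta'(\ell_0\psi_3)=-\alpha_2-\zeta$, so is $\psi_3$. The formulas for $\zeta$ and $\beta_1$ then show that $\psi_d$ and $\psi_c$ are negligible. Finally, $\Delta'\psi_1=\p_1\psi_d-\p_2\psi_c$ and $\Delta'\psi_2=\p_2\psi_d+\p_1\psi_c$.
\finproof

\begin{lem}\label{dense}
The set $A_m\cH$ is dense in $L^2(V)^3$.
\end{lem}
\pf We must show that $A^*\psi=0$ implies $\psi=0$. If $A^*\psi=0$, then $T$, and hence $H_i$, vanishes on $\Gamma_m$. The function $H_i(x)+H_i(x^*)$ is harmonic in $\RR^3\setminus(D\cup D^*)$ and has zero Cauchy data on $\Gamma_m$. It is therefore zero. As $H_i(x^*)$ is harmonic near each point of $D\setminus\Pi$, the densities of $H_i$ are supported in $D\cap\Pi$.

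Call a distribution negligible if it is supported in the convex set $D\cap\Pi$, which is a segment, a point, or empty. Properties (a) and (c) are clear. Property (b) holds because a non-zero constant coefficient operator preserves the convex hull of the support of a compactly supported distribution \cite[Theorem 7.3.2]{Hormander}. By Lemma \ref{elim}, the $L^2$ function $\psi$ is supported in a null set.
\finproof

For a horizontal fault at depth $d$, this can be checked directly. By (\ref{bous}) below, $T=0$ means that $\hat\psi'+id\,\xi\hat\psi_3=d\,\xi\,(\xi\cdot\hat\psi')/|\xi|$, where $\psi'=(\psi_1,\psi_2)$. Since $\hat\psi$ is entire and $|\xi|$ is not a quotient of entire functions, $\xi\cdot\hat\psi'=0$. It follows that $\hat\psi_3=0$ and $\hat\psi'=0$.

We now quantify Lemma \ref{dense}. The passage from an estimate for the adjoint to the cost of approximation is the usual duality argument of quantitative Runge approximation; see for example \cite{RS}.

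\begin{lem}\label{runge}
Assume that $D\cap\Pi=\emptyset$. Let $\mathcal U$ be a set of real vector fields on $\Sigma$ that extend holomorphically, with a uniform bound, to a fixed complex neighborhood of a closed square containing $D$. There are $C$, $M>1$ and $\vartheta\in(0,1)$ such that for every $u\in\mathcal U$ and every integer $k\ge0$ there is $g\in\cH$ with
\[
\|g\|_{H^1}\le CM^k,\qquad\|u-A_mg\|_{L^2(V)}\le C\vartheta^k .
\]
Moreover, there is $\rho>0$ such that for $V=D(0,r)$ with $r<\rho$, one can take $\vartheta=r/\rho$, with $M$ independent of $r$.
\end{lem}
\pf \emph{Step 1: the densities of $H_i$ are small.} The discs $D$ and $D^*$ are disjoint. Let $\chi\in C_c^\infty(\RR^3\setminus D^*)$ equal $1$ near $D$. Let $K$ be a compact connected subset of $\RR^3\setminus(D\cup D^*)$ that contains the support of $\nabla\chi$ and a ball centered at an interior point of $\Gamma_m$. Choose a bounded neighborhood $\mathcal N$ of $D$ in $\CC^2$ so thin that:
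\begin{itemize}
\item the kernels $|x-z|^{-1}$, for $x$ near $K\cup K^*$, and $N(y-z,0)$, for $y$ in a complex neighborhood of $\Gamma_m$, are holomorphic in $z$ near $\overline{\mathcal N}$;
\item $|n_1z_1|\le\vartheta_0|\ell_0(0)|$ on $\mathcal N$, for some $\vartheta_0<1$.
\end{itemize}
The second condition can be met because $\ell_0$ does not vanish on $D$. Let $\|\psi\|_{\mathcal N}$ be the supremum of $|\int\psi\cdot u|$ over all $u$ that are holomorphic and bounded by $1$ in $\mathcal N$. For now assume that $\|\psi\|_{\mathcal N}=1$, and put $\delta=\|A^*\psi\|$. Then $T$ is uniformly bounded in a complex neighborhood of $\Gamma_m$, the $H_i$ are uniformly bounded near $K\cup K^*$, and $\delta\le C$. Call a distribution $\alpha$, depending on $\psi$, negligible if
\[
|\la\alpha,x'^\gamma\ra|\le C^{|\gamma|+1}\delta^\kappa\qquad\text{for all multi-indices }\gamma,
\]
with constants $C,\kappa>0$ that do not depend on $\psi$.

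Testing (\ref{adjoint}) with a cutoff times $T$ bounds the $L^2$ norm of $T$ by $C\delta^{1/2}$ on a small square of $\Gamma_m$ inside $K$. By Lemmas \ref{interp} and \ref{harm}(i), $H_i|_\Pi$ is $O(\delta^\kappa)$ in a complex neighborhood of its center. The harmonic function $H_i(x)+H_i(x^*)$ has Cauchy data $(2H_i,0)$ there. By the Cauchy--Kovalevskaya theorem and (\ref{chain}), it is $O(\delta^\kappa)$ on $K$, with a smaller $\kappa$. Since $H_i(x^*)$ is harmonic near the support of $\chi$, every harmonic polynomial $\Phi$ satisfies
\[
\int_K\big(H_i(x)+H_i(x^*)\big)\Delta(\chi\Phi)\,dx=-2\la\tilde\alpha_i,\Phi\ra+2\la\tilde\beta_i,\p_3\Phi\ra .
\]
Take $\Phi$ with Cauchy data $(x'^\gamma,0)$ or $(0,x'^\gamma)$ on $\Sigma$. Then $|\Phi|+|\nabla\Phi|\le C^{|\gamma|+1}$ on $K$. Thus $\tilde\alpha_i$ and $\tilde\beta_i$ are negligible.

\emph{Step 2: the moments of $\psi$ are small.} We check the hypotheses of Lemma \ref{elim}. Property (a) is clear. For (b), factor $\mathcal P$ into linear forms, so that it suffices to treat $e\cdot\nabla$ with $e\in\CC^2$ and, say, $e_1\ne0$. The monomial $x'^\gamma$ is the image under $e\cdot\nabla$ of
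\[
\int_0^{x_1/e_1}(x'-se)^\gamma\,ds,
\]
a polynomial of degree $|\gamma|+1$ with coefficients at most $C^{|\gamma|+1}$. This gives (b). For (c), expand $1/\ell_0$ in a geometric series in $x_1$ and truncate it at order $k$. The remainder is $O(\vartheta_0^k)$ on $\mathcal N$, so
\[
|\la\psi_3,x'^\gamma\ra|=|\la\ell_0\psi_3,x'^\gamma/\ell_0\ra|\le C^{|\gamma|+1}(C^k\delta^\kappa+\vartheta_0^k).
\]
Choosing $k$ as a small multiple of $\log(2+1/\delta)$ gives (c). Lemma \ref{elim} and homogeneity now provide $C$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{moments}
\Big|\int\psi\,x'^\gamma\Big|\le C^{|\gamma|+1}\|A^*\psi\|^\kappa\|\psi\|_{\mathcal N}^{1-\kappa}\qquad\text{for all }\gamma\text{ and all }\psi\in L^2(D)^3.
\end{equation}

\emph{Step 3: duality.} We claim that, for $u\in\mathcal U$, $\psi\in L^2(V)^3$ and $k\ge0$,
\begin{equation}\label{dual}
\Big|\int\psi\cdot u\Big|\le CM^k\|A^*\psi\|+C\vartheta^k\|\psi\|_{L^2}.
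\end{equation}
Truncating the Chebyshev expansion of $u$ on the square gives a polynomial of degree $k$, with coefficients at most $C^{k+1}$, that is within $C\vartheta^k$ of $u$ for some $\vartheta<1$. Since $\|\psi\|_{\mathcal N}\le C\|\psi\|_{L^2}$, (\ref{dual}) follows from (\ref{moments}) and Young's inequality.

For small discs we argue differently. Choose $\rho$ less than the radius of $D$, such that $\mathbb D_{2\rho}\subset\mathcal N$ and the fields of $\mathcal U$ are holomorphic and uniformly bounded on $\mathbb D_{2\rho}$. For $\psi$ supported in $D(0,r)$ with $r<\rho$, set
\[
|\psi|_\rho=\sup_\gamma\rho^{-|\gamma|}\Big|\int\psi\,x'^\gamma\Big|<\infty .
\]
Taylor series show that $\|\psi\|_{\mathcal N}$ and $|\int\psi\cdot u|$ are at most $C|\psi|_\rho$. Use (\ref{moments}) for $|\gamma|\le k$, and the size of the support for $|\gamma|>k$. This gives
\[
|\psi|_\rho\le\max\Big(C^{k+1}\|A^*\psi\|^\kappa|\psi|_\rho^{1-\kappa},\ C(r/\rho)^k\|\psi\|_{L^2}\Big),
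\]
with $C$ independent of $r$. Hence (\ref{dual}) holds with $\vartheta=r/\rho$ and $M=C^{1/\kappa}$.

Finally, consider the functional $(A^*\psi,\psi)\mapsto\int\psi\cdot u$, and extend it by the Hahn--Banach theorem to $\cH'\times L^2(V)^3$, normed by the right hand side of (\ref{dual}). The extension is represented by a pair $(g,u_1)$ with $\|g\|_{H^1}\le CM^k$, $\|u_1\|_{L^2}\le C\vartheta^k$, and $u=A_mg+u_1$.
\finproof

\subsection{Optimality theorem}

\begin{thm}\label{sharp}
In the planar case, let $m_0$ be a non-isolated point of $B$, let $\Pi$ be the plane containing $\Gamma_{m_0}$, and let $h_0\in\cH$ be non-zero.\\
(i). For every $m\in B$, we have $\inf_{h\in\cH}\|A_mh-A_{m_0}h_0\|_{L^2(V)}=0$. Moreover, there are $m_k\to m_0$ in $B\setminus\{m_0\}$ and $h_k\to h_0$ in $\cH$ such that
\[
\|A_{m_k}h_k-A_{m_0}h_0\|_{L^2(V)}=o(|m_k-m_0|).
\]
(ii). Assume that $V$ lies in a closed disc that does not meet $\Pi$. There are $\bar\theta<1$ and $C$ such that, for each $m\in B$ close to $m_0$, some $h\in\cH$ satisfies
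\[
\|h-h_0\|_{H^1}\le C|m-m_0|^{1/2},\qquad\|A_mh_0-A_{m_0}h\|_{L^2(V)}\le C|m-m_0|^{1/\bar\theta}.
\]
(iii). If $x_0\in\Sigma\setminus\Pi$ and $V=D(x_0,r)$, then for small $r$, (ii) holds with $\bar\theta\le C'/\log(1/r)$, where $C'$ does not depend on $r$.
\end{thm}
\pf (i). The first statement follows from Lemma \ref{dense}. Choose $m_k\to m_0$ with $t_k=|m_k-m_0|>0$ and $(m_k-m_0)/t_k\to q$. For each $j$, Lemma \ref{dense} gives $g_j$ with $\|\p_qA_{m_0}h_0-A_{m_0}g_j\|\le1/j$. For fixed $j$,
\[
t_k^{-1}\big(A_{m_k}(h_0-t_kg_j)-A_{m_0}h_0\big)\to\p_qA_{m_0}h_0-A_{m_0}g_j\qquad\text{as }k\to\infty .
\]
Take $h_k=h_0-t_kg_{j(k)}$, where $j(k)\to\infty$ slowly enough.

(ii) and (iii). Let $t=|m-m_0|\in(0,1)$. By (\ref{rep}), the fields $u=t^{-1}(u_{m,h_0}-u_{m_0,h_0})|_\Sigma$, for $m$ close to $m_0$, form a set $\mathcal U$ as in Lemma \ref{runge}. Apply that lemma to $A_{m_0}$, with $k$ the integer part of $\log(1/t)/(2\log M)$, and put $h=h_0+tg$. Then $\|h-h_0\|_{H^1}\le Ct^{1/2}$ and
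\[
\|A_mh_0-A_{m_0}h\|_{L^2(V)}\le Ct\vartheta^k\le Ct^{1/\bar\theta},\qquad\frac1{\bar\theta}=1+\frac{\log(1/\vartheta)}{2\log M}.
\]
For (iii), fix a closed disc centered at $x_0$ that does not meet $\Pi$, and use $\vartheta=r/\rho$.
\finproof

The slips in Theorem \ref{sharp} converge to $h_0$, so they satisfy (\ref{apriori}) for a fixed $\Lambda$. Combining Theorems \ref{holder} and \ref{sharp} gives the following.

\begin{cor}
In the planar case, assume that $B$ has non-empty interior. Fix $x_0\in\Sigma$, and let $\theta(r)$ be the supremum of the exponents for which (\ref{main}) holds for every $\Lambda$ when $V=D(x_0,r)$. The exponent $1$ is never admissible. There are positive constants $c,C$ such that
\[
\frac c{\log(1/r)}\le\theta(r)\le\frac C{\log(1/r)}\quad\text{for small }r,\qquad\text{and}\qquad\lim_{r\to\infty}\theta(r)=1 .
\]
If the interior of $B$ contains the parameter of a horizontal plane, then $\theta(r)<1$ for every $r$.
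\end{cor}

\section{Appendix: proof of Lemma \ref{harm}}

Write $v=v_\psi$, $\sigma=\sigma(v)$ and $\Theta=(\lambda+\mu)\di v$. The Lam\'e system gives $\Delta\Theta=0$ and $\Delta\sigma_{ij}=-2\p_i\p_j\Theta$. For smooth $\psi$, the field $\sigma e_3+x_3\nabla\Theta$ is therefore harmonic and decaying, with boundary value $\psi$. So it is the Poisson integral $\p_3S[\psi]$. Taking the divergence gives $\p_3\Theta=\p_3\di S[\psi]$, which we integrate from $x_3=-\infty$. By density, for all $\psi\in L^2(D)^3$ we have in $\RR^{3-}$
\begin{equation}\label{bous}
\sigma e_3=\p_3S[\psi]-x_3\nabla\Theta,\qquad\Theta=S[\psi_d]+\p_3S[\psi_3].
\end{equation}
Off $D$ we have $\p_3^2S[\beta]=-S[\Delta'\beta]$. Hence functions of the form $S[\alpha]+\p_3S[\beta]$ are stable under $\p_1,\p_2,\p_3$, which act on the densities as constant coefficient differential operators.

Let $\tau=(n_3,0,-n_1)$. Then $(\tau,e_2,n)$ is a direct orthonormal frame and $e_3=n_3n-n_1\tau$. Define
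\[
w=\sigma n-\Theta n+\ell\nabla\Theta .
\]
This field is harmonic and divergence free, and its tangential part on $\Pi$ is $T$. The harmonic functions
\[
Y=n\cdot\curl w=\p_\tau w_2-\p_2w_\tau,\qquad Z=\p_nw_n=-\p_\tau w_\tau-\p_2w_2
\]
are thus combinations of tangential derivatives of $T$ on $\Pi$. We compute them in terms of the functions $G_j=S[\alpha_j]+\p_3S[\beta_j]$.

First, $\sigma n=\lambda(\di v)n+\mu\p_nv+\mu\nabla(v\cdot n)$, so $Y=\mu\,\p_n(n\cdot\curl v)$. Taking the curl of the first identity in (\ref{bous}), we find
\[
\mu\,\p_3\curl v=\p_3\curl S[\psi]-\frac\mu{\lambda+\mu}e_3\times\nabla\Theta .
\]
Take the $n$ component, and use $-\p_3^2S[\psi_2]=S[\p_1\psi_c+\p_2\psi_d]$. This gives
\[
\mu\,\p_3(n\cdot\curl v)=\p_nS[\psi_c]+c_0n_1\p_2\Theta=G_1,
\]
and therefore
\begin{equation}\label{Y}
\p_3Y=\p_nG_1 .
\end{equation}

Next, the symmetry of $\sigma$ and (\ref{bous}) give
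\[
w_3=n_1\p_3S[\psi_1]-n_3S[\psi_d]+\mathcal T\Theta,\qquad\mathcal T=\ell\p_3-x_3\p_n=\ell_0\p_3-n_1x_3\p_1 .
\]
Applying $\mathcal T$ to the kernel of $S$ shows that $\mathcal TS[\alpha]=\p_3S[\ell_0\alpha]$. Also $\mathcal T\p_3=\p_3\mathcal T+n_1\p_1$. Hence
\[
\mathcal T\Theta=\p_3S[\ell_0\psi_d]+S[n_1\p_1\psi_3-\Delta'(\ell_0\psi_3)],
\]
that is, $w_3=G_2$. Since $w_\tau$ is harmonic, $\p_n^2w_\tau=\p_\tau Z+\p_2Y$. Using $w_3=n_3w_n-n_1w_\tau$, we get
\begin{equation}\label{Z}
\p_3Z=\p_n^2G_2+n_1\p_2Y .
\end{equation}

Let $\p_*=-n_3\p_n-n_1\p_\tau$ be the derivative along the mirror image of $e_3$. On harmonic functions,
\[
\p_*\p_3=n_1^2\p_\tau^2+n_3^2(\p_\tau^2+\p_2^2),
\]
which is tangential to $\Pi$. Define
\[
H_1=\p_*\p_nG_1,\qquad H_2=\p_*^2\big(\p_3\p_n^2G_2+n_1\p_2\p_nG_1\big).
\]
By (\ref{Y}) and (\ref{Z}), $H_1=\p_*\p_3Y$ and $H_2=(\p_*\p_3)^2Z$ in $\RR^{3-}$. This proves (i).

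For (ii), observe that
\[
\p_*\p_nG_1=H_1,\qquad\p_*^2\p_3\p_n^2G_2=H_2-n_1\p_2\p_*H_1 .
\]
Each factor on the left has the form $s\p_1+t\p_3$ with $(s,t)\ne0$. On harmonic functions,
\[
(s\p_1-t\p_3)(s\p_1+t\p_3)=s^2\p_1^2+t^2\Delta',
\]
a non-zero homogeneous operator in $\p_1,\p_2$. Applying these conjugate factors, we obtain a non-zero homogeneous $\mathcal P$ such that $\mathcal P(\p_1,\p_2)G_1$ and $\mathcal P(\p_1,\p_2)G_2$ are combinations of derivatives of $H_1$ and $H_2$. Comparing densities proves (ii).
\finproof

\section{Conclusion}

The geometry of a planar fault, or of a fault in a finite dimensional analytic family, can be recovered with H\"older stability when the slip is an arbitrary tangential field under an a priori bound. Lipschitz stability holds on finite dimensional spaces of slips. For planar faults and bounded observation sets it fails on the full class of slips, and the order of the best exponent for small sets is $1/\log(1/r)$.

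Several questions remain. We have not found the exact value of the best exponent. When the plane of the fault meets the observation disc, we have excluded the exponent $1$ but not the exponents close to $1$. The dependence of the constant in (\ref{main}) on $\Lambda$ comes from compactness and is not explicit. Finally, our proofs do not cover infinite dimensional families of fault surfaces.

\end{document}
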